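# Uniform structures on distance-regular graphs with classical parameters: a characterization for q ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a non-bipartite distance-regular graph with classical parameters $(D,q,\alpha,\beta)$, where $D\ge3$ and $q\ge2$. We prove that Γ supports a uniform structure with respect to a vertex $x$ if and only if the local graph at $x$ is a disjoint union of cliques. In that case $\alpha=0$. Consequently, Γ supports a uniform structure with respect to every vertex if and only if it is a dual polar graph. No thinness hypothesis is needed.

## 1. Introduction

Let Γ be a distance-regular graph with vertex set $X$, distance $\partial$, diameter $D$, valency $k$ and distance matrices $A_i$, with $A=A_1$. Put $[j]=1+q+\dots+q^{j-1}$. The graph has *classical parameters* $(D,q,\alpha,\beta)$ if
$$c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]).$$

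Fix $x\in X$. Write $\Gamma_i=\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and Δ for the *local graph* induced on $\Gamma_1$. Let $E_i^*$ be the projection of $V=\mathbb C^X$ onto $V_i=\mathbb C^{\Gamma_i}$. The Terwilliger algebra $T$ is generated by $A$ and the $E_i^*$. A module $W$ is *thin* if $\dim E_i^*W\le1$ for all $i$. Write $A=L+F+R$, where $L,F,R$ map $V_i$ into $V_{i-1},V_i,V_{i+1}$ respectively.

Following [3, 4], Γ *supports a uniform structure with respect to $x$* if there are scalars such that
$$e_i^-RL^2+LRL+e_i^+L^2R=f_iL\quad\text{on }V_i\qquad(1\le i\le D),\tag{1}$$
subject to these conditions:

- $e_1^-=e_D^+=0$, and either all other $e_i^-$ or all other $e_i^+$ are nonzero;
- in the tridiagonal matrix with rows $(e_i^-,1,e_i^+)$, every principal submatrix on consecutive indices is nonsingular.

**Previous results.** The notion comes from Terwilliger's uniform posets [11]. Miklavič and Terwilliger [9] treated bipartite $Q$-polynomial graphs. Worawannotai [14] showed that dual polar graphs support a uniform structure. Fernández, Maleki, Miklavič and Monzillo classified the non-bipartite examples with $q\le1$ and $D\ge4$ in [3]. For $q\ge2$, the best result I know of is their main theorem in [4]:

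> Suppose that Γ is non-bipartite, $q\ge2$, $D\ge4$, and every irreducible $T$-module with endpoint 1 is thin. If Γ supports a uniform structure with respect to $x$, then either $\alpha=0$, or $\alpha=q$, $\beta=q^2[D]$ and $6\mid D$.

**New results.**

**Theorem 1.** *Let Γ be a non-bipartite distance-regular graph with classical parameters $(D,q,\alpha,\beta)$, where $D\ge3$ and $q\ge2$. For a vertex $x$, the following are equivalent.*

1. *Γ supports a uniform structure with respect to $x$.*
2. *The local graph at $x$ is a disjoint union of cliques.*

*If these hold, then $\alpha=0$, every irreducible $T$-module is thin, and necessarily*
$$e_i^-=-\frac{q^2}{q+1},\quad f_i=\beta q^{D-1}\quad(2\le i\le D),\qquad e_i^+=-\frac1{q(q+1)}\quad(2\le i<D).\tag{2}$$

**Corollary 2.** *Such a graph supports a uniform structure with respect to every vertex if and only if it is a dual polar graph. For a vertex-transitive graph, one vertex suffices.*

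Compared with [4], this removes the thinness hypothesis, eliminates the exceptional family, includes $D=3$, and gives a necessary and sufficient condition in the case $\alpha=0$, which was left open there.

Two related questions are not settled here. It is conjectured in [4] that no graph has parameters $(D,q,q,q^2[D])$; we show only that no such graph supports a uniform structure. We also do not decide whether condition 2 at one vertex forces it at every vertex.

## 2. Tools

From now on Γ is as in Theorem 1. Let $\mathbf 1_i$ be the characteristic vector of $\Gamma_i$. Put
$$B=\beta-\alpha,\qquad Y=\alpha q[D-1],\qquad m=\alpha(q+1).$$
Then
$$b_1=q[D-1]B,\qquad a_1+1=B+\alpha[D]=\beta+Y,\qquad a_i=[i](a_1-m[i-1]).$$
In particular $B>0$. Also $m=c_2-q-1$ is an integer, and $m\ge0$ because $c_3=[3](1+m)>0$.

We use the following published results.

**(T1)** [1, Corollary 8.4.2]. The eigenvalues of Γ are $\theta_j=q^{-j}b_j-[j]$, in decreasing order. The corresponding ordering $E_0,\dots,E_D$ of the primitive idempotents is $Q$-polynomial, with dual eigenvalues an affine function of $q^{-i}$. Hence $K=\sum_iq^{-i}E_i^*$ satisfies $E_iKE_j=0$ for $|i-j|>1$.

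**(T2)** The balanced set condition [13, Theorem 3.3]. If $\partial(y,z)=h\ge1$, then for every vertex $p$ and every $j$,
$$\sum_{w\in\Gamma_1(z)\cap\Gamma_j(y)}q^{-\partial(p,w)}-\sum_{w\in\Gamma_j(z)\cap\Gamma_1(y)}q^{-\partial(p,w)}=p^h_{1j}\,\frac{q^{-1}-q^{-j}}{1-q^{-h}}\left(q^{-\partial(p,z)}-q^{-\partial(p,y)}\right).$$

**(T3)** [7], [10, Theorem 1.3]. An irreducible $T$-module $W$ has an *endpoint* $r$, a *dual endpoint* $t$ and a *diameter* $d$, such that $E_i^*W\ne0$ exactly for $r\le i\le r+d$ and $E_iW\neq0$ exactly for $t\le i\le t+d$. The numbers $\rho_j=\dim E^*_{r+j}W$ satisfy $\rho_j=\dim E_{t+j}W=\rho_{d-j}$ and $\rho_0=1$.

**(T4)** [11, Theorem 2.5]. Let $T_f$ be the algebra generated by $L$, $R$ and the $E_i^*$. If Γ supports a uniform structure with respect to $x$, then every irreducible $T_f$-module is thin and is determined up to isomorphism by its endpoint and diameter.

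## 3. Modules with endpoint one

Let $Z$ be the restriction of $F+I$ to $V_1$. Fix a real orthonormal basis $\mathfrak B$ of $V_1\cap\mathbf 1_1^\perp$ consisting of eigenvectors of $Z$, and let Λ be the set of their eigenvalues. The traces of $Z$ and $Z^2$ give, summing over the $k-1$ vectors of $\mathfrak B$,
$$\sum\lambda=b_1,\qquad\sum\lambda^2=b_1(a_1+1).\tag{3}$$

For $v\in\mathfrak B$ with eigenvalue λ, and $1\le j\le D$, put
$$v_j^+=E_j^*A_{j-1}v,\qquad v_j^-=E_j^*A_{j+1}v,\qquad v_j^0=E_j^*A_jv=-v_j^+-v_j^-.$$
Thus $v_1^+=v$, $v_1^-=-\lambda v$ and $v_D^-=0$. Define
$$\tau_j=q^{j-1}(\lambda-a_1-1+q+m[j]),\qquad \pi_j=\frac{b_1\cdots b_{j-1}}{c_1\cdots c_{j-1}},$$
$$\nu_j(\lambda)=1-\frac{[j-1]}{b_1}\,\lambda\bigl(\lambda+q-B-\alpha([D]-[j])\bigr).$$

The next lemma does not assume uniformity. Calculations of this kind go back to Terwilliger; see also [6, 8]. The determinant in (c) is his polynomial, discussed in [5].

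**Lemma 3.**

**(a)** *The $v_j^\pm$ span an irreducible $T$-module $W_v$ with $E_1^*W_v=\mathbb Cv$. These modules are mutually orthogonal. For $1\le j<D$,*
$$Rv_j^+=c_jv_{j+1}^+,\qquad Lv_{j+1}^-=b_{j+1}v_j^-,\qquad Lv_{j+1}^+=b_jv_j^++\tau_jv_j^-.$$

**(b)** *$\|v_j^+\|^2=\pi_j\nu_j$ and $\langle v_j^+,v_j^-\rangle=-\lambda\pi_jb_j/b_1$.*

**(c)** *$\|v_2^-\|^2=b_2\lambda(\lambda-\alpha q)/(1+\alpha)$, and the Gram determinant of $v_2^+,v_2^-$ is*
$$\frac{b_2}{1+\alpha}\,\lambda(\lambda-Y)(\lambda+q)(B-\lambda).$$

**(d)** *We have $-q\le\lambda\le B$ and $v_{D-1}^+\ne0$. Moreover, $v_D^+=0$ if and only if $\lambda\in\{-q,B\}$.*

*Proof.* The first two formulas in (a) follow by counting. Taking components of $AA_jv=\sum_hp^h_{1j}A_hv$ gives
$$Lv_j^0+Fv_{j-1}^-=b_{j-1}v_{j-1}^0+a_jv_{j-1}^-,\qquad Rv_j^0+Fv_{j+1}^+=a_jv_{j+1}^++c_{j+1}v_{j+1}^0,\tag{4}$$
for $2\le j\le D$ and $1\le j<D$ respectively.

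With $p=x$, the left side of (T2) is the $(z,y)$-entry of $AKA_j-A_jKA$. Since $KAv=q^{-2}Av+(q^{-1}-q^{-2})(\lambda-1)v$, we obtain
$$A(K-q^{-2}I)A_jv=(q^{-1}-q^{-2})(\lambda-1)A_jv+\sum_{h\ge1}p^h_{1j}\frac{q^{-1}-q^{-j}}{1-q^{-h}}(K-q^{-1}I)A_hv.$$
Take the components in $V_{j-1}$ and $V_{j+1}$, and eliminate the $F$-terms by (4). This gives
$$Lv_j^0=b_{j-1}v_{j-1}^0+q^{j-2}\bigl((q+1)a_j/[j]-\lambda+1\bigr)v_{j-1}^-,$$
$$Rv_j^0=q^{j-1}(\lambda-1)v_{j+1}^++[j-1](1+\alpha[j])v_{j+1}^0.$$
The first of these yields the formula for $Lv_{j+1}^+$. Together with (4), these formulas show that the span is invariant under $L,F,R$. It therefore equals $Tv$. Irreducibility and orthogonality follow from $E_1^*Tv=\mathbb Cv$.

For (b), part (a) gives
$$c_j\langle v_{j+1}^+,v_{j+1}^-\rangle=b_{j+1}\langle v_j^+,v_j^-\rangle,\qquad c_j\|v_{j+1}^+\|^2=b_j\|v_j^+\|^2+\tau_j\langle v_j^+,v_j^-\rangle.$$
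Now use induction and $\sum_{i<j}\tau_i=[j-1](\lambda-a_1-1+q+\alpha[j])$.

For (c), equation (4) gives
$$Fv_2^+=(a_1+1-\lambda-c_2)v_2^+-c_2v_2^-,\qquad Fv_2^-=\bigl(a_3/[3]+q(\lambda-1)\bigr)v_2^-.$$
The identity $\langle Fv_2^+,v_2^-\rangle=\langle v_2^+,Fv_2^-\rangle$ determines $\|v_2^-\|^2$. The determinant then follows from (b).

For (d), note that $\nu_D=(\lambda+q)(B-\lambda)/(qB)$. By (b), $\langle v_{D-1}^+,v_{D-1}^-\rangle\ne0$ if $\lambda\neq0$, while $\nu_{D-1}=1$ if $\lambda=0$. ∎

If Δ is a disjoint union of cliques, then it is disconnected, because $b_1>0$. So $a_1+1=B+\alpha[D]$ lies in Λ, and (d) shows that
$$\Delta\text{ is a disjoint union of cliques}\ \Longrightarrow\ \alpha=0.\tag{5}$$

Put $\omega_j^0=b_{j-1}c_j$ for $1\le j\le D$. For $\lambda\in\Lambda$ put $\omega_1(\lambda)=0$ and $\omega_j(\lambda)=b_{j-1}c_{j-1}\nu_j/\nu_{j-1}$ for $2\le j\le D$. Extend each sequence by $\omega_{D+1}=0$.

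**Lemma 4.** *Suppose that Γ supports a uniform structure with respect to $x$.*

**(a)** *$\tau_jv_j^-\in\mathbb Cv_j^+$ for $v\in\mathfrak B$ and $1\le j<D$.*

**(b)** *If $\lambda,\lambda'\in\Lambda$ both lie in $\{-q,B\}$, or both lie outside it, then $\nu_j(\lambda)=\nu_j(\lambda')$ for all $j$.*

**(c)** *Let ω be $\omega^0$ or $\omega(\lambda)$ with $\lambda\in\Lambda$. If $2\le i\le D$ and $\omega_i\ne0$, then $e_i^-\omega_{i-1}+\omega_i+e_i^+\omega_{i+1}=f_i$.*

*Proof.* Write $V_1\cap\mathbf 1_1^\perp=\bigoplus_dU_d$, where $U_d$ comes from the irreducible $T_f$-modules with endpoint 1 and diameter $d$. By (T4), on $U_d$ the map $LR^j$ is a fixed multiple of $R^{j-1}$. So $L^jR^j$ is a scalar on $U_d$, nonzero exactly when $j\le d$.

By Lemma 3(a), each $v\in\mathfrak B$ is an eigenvector of every $L^jR^j$. It therefore lies in a single $U_d$. By Lemma 3(d), $d=D-2$ if $\lambda\in\{-q,B\}$, and $d=D-1$ otherwise. This proves (a) and (b).

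Comparing norms gives $LR^{j-1}v=\omega_j(\lambda)R^{j-2}v$. Part (c) follows by applying (1) to $R^{i-1}v$ and to $\mathbf 1_i$. ∎

## 4. Uniformity forces α = 0

Suppose that Γ supports a uniform structure with respect to $x$ and that $\alpha>0$, so $m\ge1$.

If $\lambda\ne\lambda'$ and $\nu_j(\lambda)=\nu_j(\lambda')$ with $j\ge2$, then $\lambda+\lambda'=B-q+\alpha([D]-[j])$. This cannot hold for both $j=2$ and $j=3$. By Lemma 4(b), Λ has at most one element in $\{-q,B\}$ and at most one in the interval $(-q,B)$.

By (3), Λ has a positive element. It also has a negative one. Otherwise Δ would have least eigenvalue at least $-1$ and would be a disjoint union of cliques, contrary to (5). Hence $\Lambda=\{\lambda_1,\lambda_2\}$, where $\lambda_1\in\{-q,B\}$, $-q<\lambda_2<B$ and $\lambda_1\lambda_2<0$. By (3),
$$(k-1)\lambda_1\lambda_2=b_1(\lambda_1+\lambda_2-a_1-1).\tag{6}$$

**Step 1: $\lambda_2=Y$.** Suppose not, and take $v$ with eigenvalue $\lambda_2$. By Lemma 3(c), $v_2^+$ and $v_2^-$ are independent and $\lambda_2(\lambda_2-Y)>0$. By Lemma 4(a), $\tau_2=0$.

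If $D\ge4$, then $\tau_3\ne0$, so $v_3^-\in\mathbb Cv_3^+$. Applying $L$ gives $b_3v_2^-\in\mathbb Cv_2^+$, a contradiction.

So $D=3$, $Y=qm$, and $\tau_2=0$ says that $\lambda_2=\beta-q-m$. This is a rational algebraic integer, hence an integer. There are two cases.

*Case $\lambda_2=-j<0$.* Then $0<j<q$ and $\lambda_1=B$. Both β and $B$ are integers, so α is an integer and $m\ge q+1$. Equation (6) reduces to $(\beta-1)j=qm$, that is, $j(q-1-j)=m(q-j)$. The left side is smaller than the right, a contradiction.

*Case $\lambda_2\ge qm+1$.* Then $\lambda_1=-q$. So Δ is a connected strongly regular graph with nontrivial eigenvalues $\lambda_2-1$ and $-q-1$. Its parameter μ satisfies
$$1\le\mu=a_1-(\lambda_2-1)(q+1)=2q+m(q+1)-q\lambda_2\le q-m(q^2-q-1).$$
This forces $q=2$, $m=1$, $\lambda_2=3$ and $\mu=1$. Then $a_1=7$ and $k=42$. But strong regularity requires $k\mu=(7-2)(7+3)=50$, a contradiction.

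**Step 2: the equation at $i=D$.** Now $\Lambda=\{-q,Y\}$, and (6) gives
$$\beta=\alpha[D+1]-q.$$
This is the situation reached in [4, §6] under the thinness hypothesis. We finish differently.

We have $\nu_j(Y)=(1+\alpha[j-1])(\beta-\alpha[j])/B$. Hence
$$\omega_j(Y)=([D]-[j-1])[j-1](1+\alpha[j-1])(\beta-\alpha[j]),$$
$$\omega_j^0-\omega_j(Y)=([D]-[j-1])(1+\alpha[j-1])q^{j-1}\beta.$$
Put $\gamma=1+\alpha[D-1]$. Lemma 4(c) with $i=D$ gives
$$e_D^-=-\frac{q^2\gamma}{(q+1)(1+\alpha[D-2])},\qquad f_D=q^{D-1}\gamma(\beta-\alpha[2D-2])=-q^D\gamma(1+\alpha q^D[D-3]).$$
In particular $f_D<0$.

*Suppose $D\ge4$.* Take adjacent $u\in\Gamma_{D-1}$ and $z\in\Gamma_D$. Since $(RL^2)_{uz}=c_{D-1}c_2$, equation (1) gives
$$0\le(LRL)_{uz}=\gamma\bigl(q^2(1+\alpha)[D-1]-q^D-\alpha q^{2D}[D-3]\bigr).$$
But $1+\alpha\le(q+2)\alpha$ and $(q+2)[D-1]<q^{D+1}$. So the right side is negative, a contradiction.

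*Suppose $D=3$.* If $u\in V_2$ and $Lu=0$, the transpose of (1) gives $RLRu=f_3Ru$. Thus $\|LRu\|^2=f_3\|Ru\|^2$, and so $Ru=0$. Therefore $RV_2=R^2V_1$. Taking the trace of $RL$ on $V_3$ gives
$$|\Gamma_2|\,b_2=b_2c_3+n_Y\,\omega_3(Y),$$
where $n_Y$ is the multiplicity of $Y$. By (3), $n_YY(Y+q)=b_1(a_1+1+q)=b_1m[3]$. Substituting, and dividing by $[3]b_1b_2$, we get
$$\frac{\beta}{c_2}=\frac{1+m}{b_1}+\frac{mq^2-q-1}{q^2(mq-1)}.$$
The left side is $(m(q^2+1)-q)/(m+q+1)\ge3/4$. The first term on the right is less than $1/6$, because $b_1\ge6B$ and $B>\beta-m\ge m+1$. The second is less than $1/q\le1/2$. This is again a contradiction.

Hence a uniform structure forces $\alpha=0$.

## 5. Identities for α = 0

From now on $\alpha=0$. This section does not assume uniformity. Put $s=\beta$, $a=s-1$ and $\varphi=s-q$. Then
$$c_i=[i],\qquad a_i=a[i],\qquad b_i=s([D]-[i]),\qquad\tau_j=q^{j-1}(\lambda-\varphi).$$
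Since Γ is not bipartite, $a=a_1$ is a positive integer. Define
$$H=(q-1)F+aI,\qquad G=\frac{qHL-LH}{q^2-1}=\frac{qFL-LF+aL}{q+1},$$
$$U=LRL-\frac{q^2}{q+1}RL^2-\frac1{q(q+1)}L^2R-sq^{D-1}L.$$
From $A^2=kI+aA+(q+1)A_2$ we get, for $u\in\Gamma_{i-1}$ and $z\in\Gamma_i$,
$$G_{uz}=|\Gamma_1(u)\cap\Gamma_1(z)\cap\Gamma_{i-1}|-(A_2)_{uz}.\tag{7}$$
In particular $GV_1=0$. Since $H\mathbf 1_i=aq^i\mathbf 1_i$, we have $G^\top\mathbf 1_i=0$. So the columns of $G$ sum to zero.

The next lemma is a form of Terwilliger's tridiagonal relation [12].

**Lemma 5.** *We have $LG=q^2GL$ and $qGH-HG=(q^2-1)U$. Moreover, $H$ commutes with $LR-qRL$.*

*Proof.* The matrix $N=(q-1)A+aI=(q-1)(L+R)+H$ has eigenvalue $\vartheta_j=sq^{D-j}-q^j$ on $E_jV$. These satisfy
$$\vartheta_j^2-(q+q^{-1})\vartheta_j\vartheta_{j+1}+\vartheta_{j+1}^2=sq^{D-2}(q^2-1)^2.$$
By (T1), it follows that
$$N^3K-KN^3-(q+1+q^{-1})(N^2KN-NKN^2)=sq^{D-2}(q^2-1)^2(NK-KN).$$
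The parts mapping $V_i$ to $V_{i-2}$, $V_{i-1}$ and $V_i$ are, up to nonzero factors,
$$L^2H-q(q+1)LHL+q^3HL^2=0,$$
$$LH^2-(q+q^{-1})HLH+H^2L+q^{-1}(q^2-1)^2U=0,$$
$$H(LR-qRL)-(LR-qRL)H=0.$$
These are the three assertions. ∎

For $z\in\Gamma_i$ with $i\ge1$, let $\mathcal C(z),\mathcal A(z),\mathcal B(z)$ be the sets of vertices of $\Gamma_1$ at distance $i-1,i,i+1$ from $z$. Put $\mathcal C^*(z)=\Gamma_1(z)\cap\Gamma_{i-1}$. For $i\ge2$, (T2) with $y=x$ and $j=i-1$ reads
$$\sum_{w\in\mathcal C^*(z)}q^{-\partial(p,w)}-\sum_{w\in\mathcal C(z)}q^{-\partial(p,w)}=q[i-2]\left(q^{-\partial(p,z)}-q^{-\partial(p,x)}\right).\tag{8}$$

**Lemma 6.** *For $z\in\Gamma_i$ with $i\ge2$, the sets $\mathcal C(z)$ and $\mathcal C^*(z)$ contain the same number of edges.*

*Proof.* For $p\in\mathcal C^*(z)$, equation (8) simplifies to
$$|\mathcal A(p)\cap\mathcal C(z)|=q^{i-2}\,|\Gamma_1(p)\cap\mathcal C^*(z)|.$$
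Sum over $p$. The left side counts the pairs in $\mathcal C^*(z)\times\mathcal C(z)$ at distance $i-1$. This count is unchanged when $x$ and $z$ are interchanged. ∎

Writing χ for characteristic vectors, put $\psi_z=\chi_{\mathcal B(z)}+Z\chi_{\mathcal C(z)}-\mathbf 1_1$ for $z\in\Gamma_i$. Since $b_i+sc_i=k$,
$$\psi_z\perp\mathbf 1_1,\qquad\langle\psi_z,v\rangle=(\lambda v_i^++v_i^-)(z)\quad(v\in\mathfrak B).\tag{9}$$
Also, $\langle\psi_z,\chi_{\mathcal C(z)}\rangle$ is twice the number of edges in $\mathcal C(z)$.

## 6. Uniformity forces Δ to be a union of cliques

Assume that Γ supports a uniform structure with respect to $x$. By Lemmas 4(a) and 3(c),
$$\Lambda\subseteq\{-q,\,0,\,\varphi,\,s\}.$$

### 6.1. The coefficients

If $\lambda\in\{0,\varphi\}$, then $\nu_j=1$ and $\omega_j(\lambda)=\omega_j':=b_{j-1}c_{j-1}$. If $\lambda\in\{-q,s\}$, then $\nu_j=b_j/b_1$ and $\omega_j(\lambda)=\omega_j'':=b_jc_{j-1}$. Both types occur, because (3) gives
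$$\sum\lambda(\lambda-\varphi)=qb_1>0,\qquad\sum(\lambda+q)(s-\lambda)=q\bigl(s(k-1)-b_1\bigr)>0.$$

We have
$$\omega_j^0-\omega_j'=sq^{2j-2}[D-j+1],\qquad\omega_j'-\omega_j''=sq^{j-1}[j-1].$$
For $2\le i<D$, subtracting the equations of Lemma 4(c) gives two linear equations for $e_i^\pm$. Their determinant is
$$s^2q^{3i-4}\bigl([D-i+2][i]-q^2[D-i][i-2]\bigr)>0.$$
For $i=D$, the first difference alone determines $e_D^-$. Using $[n+1]-(q+1)[n]+q[n-1]=0$, one checks that the solution, together with the resulting $f_i$, is (2).

So $U$ vanishes on $V_i$ for $i\ge2$. It vanishes on $V_0$ and $V_1$ by Lemma 5, since $G$ does. Thus $U=0$. Put $S=G^\top$. The definition of $G$ and Lemma 5 give
$$HR=qRH-(q^2-1)S,\qquad SR=q^2RS,\qquad SH=qHS.\tag{10}$$
Expanding both sides of $HSR=q^2HRS$ by (10) gives
$$SRH-q^{-1}(q^2-1)S^2=SRH-q^2(q^2-1)S^2.$$
Hence
$$S^2=0.\tag{11}$$

### 6.2. A sign lemma

The cosine sequence of $\theta_D=-[D]$ is $(-1/s)^h$. So $E=\sum_h(-1/s)^hA_h$ is a positive multiple of $E_D$.

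**Lemma 7.** *Let $W$ be an irreducible $T$-module with endpoint $r$, and let $u$ span $E_r^*W$. If $\operatorname{Re}\langle Eu,Su\rangle<0$, then $s>q^r$.*

*Proof.* Use the notation of (T3). The hypothesis gives $Su\neq0$, so $d\ge1$. It also gives $E_DW\ne0$, so $t=D-d\ge r$. Write $Hu=\xi u$. By (10),
$$(q^2-1)\|Su\|^2=(q-q^{-1})\,\xi\,\langle Ru,Su\rangle,$$
so $\xi\ne0$.

*A basis of $W$.* Put $g_0=u$, and for $j\ge1$ put
$$h_j=(q/\xi)R^{j-1}Su,\qquad g_j=R^ju-[j]h_j.$$
These vectors lie in $V_{r+j}$. By (10), (11) and induction,
$$\begin{aligned}Rg_j&=g_{j+1}+q^jh_{j+1},& Sg_j&=q^{2j-1}\xi h_{j+1},& Hg_j&=q^j\xi g_j,\\ Rh_j&=h_{j+1},& Sh_j&=0,& Hh_j&=q^{j-2}\xi h_j.\end{aligned}\tag{12}$$
In particular, these vectors are mutually orthogonal. Their span $W'$ is invariant under $R$ and $F$.

We check that $W'$ is invariant under $L$. We have $Lu=0$ and $LRu,Lh_1\in\mathbb Cu$. The relation $U^\top=0$ expresses $LR^2$ as a combination of $RLR$, $R^2L$ and $R$. By induction, $LR^ju\in\mathbb CR^{j-1}u$.

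Thus $Ru$ is an eigenvector of $LR-qRL$. By Lemma 5 so is $h_1$, which is a combination of $Ru$ and $HRu$. Hence $LRh_1\in W'$, and the same induction gives $LR^jh_1\in W'$ for all $j$. Therefore $W'=W$.

*The value of ξ.* Suppose that $h_d=0$. Then $R^du\neq0$, so $L^{d-1}R^du=cRu$ with $c\ne0$. This gives $\langle R^du,h_d\rangle=c\langle Ru,h_1\rangle=c\|h_1\|^2\ne0$, a contradiction.

So $h_1,\dots,h_d$ are nonzero. By the formula for $Sg_j$, so are $g_0,\dots,g_{d-1}$. Since $\rho_d=1$, we have $g_d=0$ and $(\rho_0,\dots,\rho_d)=(1,2,\dots,2,1)$. The operators $H$ and $N=(q-1)A+aI$ have the same trace on $W$. Hence
$$\xi(1+q^{-1})[d]=\sum_{j=0}^d\rho_j\left(sq^{d-j}-q^{t+j}\right)=(s-q^t)(1+q)[d],$$
that is, $\xi=q(s-q^t)$.

*The sign of ξ.* Normalize the nonzero $g_j$ and $h_j$. By (12), in this basis $F$ is diagonal and $R$ has nonnegative entries. Hence so does its adjoint $L$. The nonzero entries connect every basis vector to $u$.

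Now multiply the basis vectors in $V_{r+j}$ by $(-1)^j$. Then $-A$ becomes an irreducible symmetric matrix with nonnegative off-diagonal entries, and its largest eigenvalue is $-\theta_D$. By the Perron–Frobenius theorem, $E$ has positive entries in the new basis. So $\langle Eu,h_1\rangle<0$.

Since $Su=(\xi/q)h_1$, the hypothesis forces $\xi>0$. Thus $s>q^t\ge q^r$. ∎

### 6.3. A non-complete component forces s > q²

Suppose that Δ has a non-complete component Σ. By interlacing, Σ has second largest eigenvalue at least $0$ and least eigenvalue less than $-1$. Hence $\varphi\ge1$, and both φ and $-q$ are eigenvalues of $Z$ on Σ. Let $n_\varphi\ge1$ be the multiplicity of φ on $V_1$. We compute
$$\Theta=\operatorname{tr}(E_2^*GE)$$
in two ways.

*By entries.* Let κ be the sum of $G_{uz}$ over adjacent pairs $u\in\Gamma_2$, $z\in\Gamma_3$. By (7), $G_{uz}=0$ when $\partial(u,z)>2$. Since the columns of $G$ sum to zero,
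$$\Theta=-\kappa(s^{-1}+s^{-2}).$$
By (7), κ is twice the total number of edges in the sets $\mathcal C^*(z)$ with $z\in\Gamma_3$. Lemma 6, (9) and Lemma 3(b) give
$$\kappa=\sum_{z\in\Gamma_3}\langle\psi_z,\chi_{\mathcal C(z)}\rangle=\sum_{v\in\mathfrak B}\langle\lambda v_3^++v_3^-,v_3^+\rangle=\pi_3\sum_{v\in\mathfrak B}\lambda\left(\nu_3-\frac{b_3}{b_1}\right)=n_\varphi\,\varphi sqb_2.$$
With $\sigma=1+1/s$, this says
$$\Theta=-\sigma n_\varphi\,\varphi qb_2.\tag{13}$$

*By modules.* We have $\Theta=\sum_u\langle Eu,Su\rangle$, summed over any orthonormal basis of $V_2$. Decompose $V$ orthogonally into the span of the $\mathbf 1_i$, the modules $W_v$, and irreducible $T$-modules with endpoint at least 2. The first summand contributes $0$, because $S\mathbf 1_2=0$.

For $v\in\mathfrak B$, put $w=Sv$. By (7), $w=\lambda v_2^++v_2^-$. Lemma 3 gives
$$w\perp v_2^-,\qquad\|w\|^2=\lambda^2(\lambda+q)(s-\lambda).$$
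By (10) and (11), $Sv_2^+=q^2Rw$ and $Sw=0$. If $\lambda\ne\varphi$, then $w=0$, and $W_v$ contributes $0$.

Now let $\lambda=\varphi$. Then $w,v_2^-$ is an orthogonal basis of $E_2^*W_v$, and $Sv_2^-=-\varphi q^2Rw$. Since $\|v_2^-\|^2=b_2\varphi^2$, the module $W_v$ contributes
$$-\frac{q^2}{b_2\varphi}\langle Ev_2^-,Rw\rangle.$$
From the definition of $E$,
$$E_j^*Ev=\sigma(-1/s)^{j-1}\left(v_j^++v_j^-/s\right).$$
By Lemma 3, $\langle v_3^+,Rw\rangle=b_2\langle v_2^+,w\rangle=b_2\varphi sq$ and $\langle v_3^-,Rw\rangle=0$. Therefore
$$\langle Ev,v\rangle=\frac{\sigma q}{s},\qquad\langle Ev,v_2^-\rangle=\frac{\sigma b_2\varphi q}{s^2},\qquad\langle Ev,Rw\rangle=\frac{\sigma b_2\varphi q}{s}.$$
By (T3), $E$ has rank one on $W_v$. Hence
$$\langle Ev_2^-,Rw\rangle=\frac{\langle Ev,v_2^-\rangle\langle Ev,Rw\rangle}{\langle Ev,v\rangle}=\frac{\sigma b_2^2\varphi^2q}{s^2}.$$
So $W_v$ contributes $-\sigma\varphi q^3b_2/s^2$.

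Comparing with (13), the modules with endpoint 2 contribute in total
$$-\sigma n_\varphi\,\varphi qb_2\left(1-q^2/s^2\right).$$
This is negative, because $s=q+\varphi>q$. So one of these modules satisfies the hypothesis of Lemma 7, and
$$s>q^2.\tag{14}$$

### 6.4. The contradiction

Put $P=Z(Z-\varphi I)$, and restrict $Z$ and $P$ to Σ. There $P/(qs)$ is the orthogonal projection onto the sum of the eigenspaces of $Z$ for the simple eigenvalue $s$ and for $-q$. Let $\ell\ge2$ be its rank.

The diagonal entries of $P$ equal $q$, so $|\Sigma|=\ell s$. Hence
$$(Z+qI)P=\frac{q(s+q)}{\ell}J,$$
where $J$ is the all-ones matrix. This identity and $\operatorname{tr}Z=\ell s$ give
$$\ell\mid q(s+q),\qquad(s-q)\mid(\ell-1)(s+q).\tag{15}$$

For nonadjacent distinct $y,y'\in\Sigma$, the entry $P_{yy'}$ is the number $\mu(y,y')$ of their common neighbours in Σ. For adjacent $y,y'$, put $\delta(y,y')=q-P_{yy'}$. This is the number of neighbours of $y$ in Σ that are neither equal nor adjacent to $y'$. It is also the number of common neighbours of $y$ and $y'$ in $\Gamma_2$.

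Since $P-(q/\ell)J$ is positive semidefinite, $P_{yy'}>-q$. Thus $\delta\le2q-1$. Moreover, for each $y\in\Sigma$,
$$\sum_{y'\sim y}\delta(y,y')=qs-(ZP)_{yy}=q(s+q)(1-1/\ell).\tag{16}$$

For an induced path $y',y,y''$ in Σ, counting the closed neighbourhood of $y$ gives
$$s\le\delta(y,y')+\delta(y,y'')+\mu(y',y'').\tag{17}$$
The number of ordered induced paths of length two is $M=\sum\delta=\sum\mu>0$, with sums over ordered pairs. Each row of $P$ has sum $qs$ and sum of squares $q^2s$. So $\sum P_{yy'}(q-P_{yy'})=0$, which says that
$$\sum\delta^2+\sum\mu^2=2qM.$$
Thus $\delta(y,y')+\mu(y',y'')$ has average $2q$ over these paths. Averaging (17) gives $s\le4q-1$.

Suppose that $s=4q-1$. Then every such path has both δ-values equal to $2q-1$, and $\mu=1$. Fix one path. Since $\mu=1$, each of the $4q-2$ neighbours of $y$ in Σ is an end of an induced path centred at $y$. The left side of (16) is then $(4q-2)(2q-1)\ge q(5q-1)=q(s+q)$, which is impossible.

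So $q^2<s\le4q-2$ by (14). This leaves three cases.

- **$(q,s)=(3,10)$.** By (15), $\ell\mid39$ and $7\mid\ell-1$. This is impossible for $\ell\ge2$.
- **$(q,s)=(2,6)$.** By [1, §8.4], the multiplicity of $\theta_1$ is $qs[D](1+sq^{D-2})/(s+q)$. Here this equals $\frac32(2^D-1)(1+3\cdot2^{D-1})$, which is not an integer.
- **$(q,s)=(2,5)$.** By (15), $\ell=7$. Since Σ has valency 4, (16) forces $\delta(y,y')=3$, that is, $P_{yy'}=-1$, on every edge $yy'$. Choose an edge $yy'$ and a common neighbour $z\in\Gamma_2$, and regard $P$ as a matrix on all of $V_1$. We saw in §6.3 that $\lambda v_2^++v_2^-=0$ unless $\lambda=\varphi$. So (9) gives $(Z-\varphi I)\psi_z=0$. At the vertices of $\mathcal C(z)$ this says $P\chi_{\mathcal C(z)}=q$. Hence the off-diagonal entries in each row of the symmetric $3\times3$ matrix $P|_{\mathcal C(z)}$ sum to zero. They therefore all vanish, contradicting $P_{yy'}=-1$.

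Thus every component of Δ is complete. This proves $1\Rightarrow2$ in Theorem 1, together with (2).

## 7. The converse and the corollary

Assume that Δ is a disjoint union of cliques. By (5), $\alpha=0$, so Section 5 applies. We show that $G=0$.

Let $Q$ be a component of Δ. The clique $Q\cup\{x\}$ has $s+1$ vertices, so its characteristic vector χ satisfies $\chi^\top E\chi=0$, with $E$ as in §6.2. Hence $E\chi=0$. Reading this at a vertex $z\neq x$ shows that either $Q\subseteq\mathcal B(z)$ or $|Q\cap\mathcal C(z)|=1$.

Call the set of components meeting $\mathcal C(z)$ the *support* of $z$. Adjacent vertices $z,z'$ in the same $\Gamma_i$ have the same support, because $\mathcal C(z)\cap\mathcal B(z')=\emptyset=\mathcal C(z')\cap\mathcal B(z)$. Each $\mathcal C(z)$ is a coclique, and by Lemma 6 so is each $\mathcal C^*(z)$. Hence $G_{uz}=0$ for adjacent $u,z$.

We know that $GV_1=0$. Suppose that $GV_j=0$ but $GV_{j+1}\ne0$. Since the columns of $G$ sum to zero, some entry $G_{uz}$ with $z\in\Gamma_{j+1}$ is positive. By (7), $u\in\Gamma_j$ has two distinct neighbours $u',u''\in\mathcal C^*(z)$.

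These two vertices have the same support, and $\mathcal C(u'),\mathcal C(u'')\subseteq\mathcal C(z)$. So $\mathcal C(u')=\mathcal C(u'')$, which forces $j\ge2$. Also $\partial(u',u'')=2$. Let $n_h$ be the number of vertices of $\mathcal C^*(u')$ at distance $h$ from $u''$. Equation (8) for $u'$, with $p=u''$, simplifies to
$$(q+1)n_1+n_2=(q+1)^2.$$
Since $z$ is one of the $q+1$ common neighbours of $u'$ and $u''$, we have $n_1\le q$. So some $w\in\mathcal C^*(u')$ is at distance 2 from $u''$. As $G_{wu''}=0$, (7) shows that $w$ has a neighbour in $\mathcal C^*(u'')$. Therefore $(FL^2)_{wz}>0$.

On the other hand, on $V_{j+1}$ we have $GL=0$, and hence $LG=0$ by Lemma 5. These say that $LFL=qFL^2+aL^2$ and $L^2F=qLFL+aL^2$. So on $V_{j+1}$,
$$FL^2+LFL+L^2F=[3]FL^2+a(q+2)L^2.$$
Since $\partial(w,z)=2$, the $(w,z)$-entry of the left side is
$$(A^3)_{wz}=c_2(a_1+a_2)=a(q+2)(L^2)_{wz}.$$
Thus $(FL^2)_{wz}=0$, a contradiction.

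So $G=0$, and Lemma 5 gives $U=0$. This is (1) with the constant coefficients in (2), used also at $i=1$, apart from the conventional $e_1^-=e_D^+=0$. The off-diagonal coefficients are nonzero, and a consecutive principal minor of order $n$ equals $[n+1]/(q+1)^n\ne0$. Hence Γ supports a uniform structure with respect to $x$.

Finally, let $W$ be an irreducible $T$-module with endpoint $r$, and let $u$ span $E_r^*W$. The span of the $R^ju$ is invariant under $F$, because $HR=qRH$. It is invariant under $L$, because $U=0$. So it equals $W$, and $W$ is thin. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Suppose that Γ supports a uniform structure with respect to every vertex. By Theorem 1, $\alpha=0$ and Γ has no induced $K_{1,1,2}$. Since $a_i=a_1c_i$, it is a near polygon.

By [1, Theorem 9.4.4], which builds on [2], a near polygon with classical parameters $(D,q,0,\beta)$, $D\ge3$, $a_1>0$ and $c_2>1$ is a dual polar graph or a Hamming graph. Here $c_2=q+1\ge3$, which excludes Hamming graphs.

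Conversely, every local graph of a dual polar graph is a disjoint union of cliques. So Theorem 1 applies at every vertex, recovering the result of [14]. ∎
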